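# A short proof of homological stability for the mapping class group with twisted coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Boldsen's stability theorem for the homology of mapping class groups, in its full range. Constant and twisted coefficients are treated together, and the coefficients need not be split.

## Introduction

Surfaces in this paper are compact, connected and oriented, and have non-empty boundary. We write $\Gamma(F)$ for the mapping class group of $F$ relative to its boundary. Attaching a pair of pants along one circle gives a surface $\Sigma_{0,1}F$, and attaching it along two gives $\Sigma_{1,-1}F$. The composite of these operations is $\Sigma_{1,0}=\Sigma_{1,-1}\Sigma_{0,1}$.

A coefficient system $V$ assigns a $\Gamma(F)$-module $V(F)$ to each surface, functorially in embeddings. Constant systems have degree $0$, and $H_1(F;\mathbb Z)$ has degree $1$; the definitions are recalled in §3.1. For each of the three operations $\Sigma$, stability is measured by the groups

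$$\operatorname{Rel}^V_q(\Sigma F,F)=H_q\big(\Gamma(\Sigma F),\Gamma(F);V(\Sigma F),V(F)\big).$$

We prove the main result of [B].

**Theorem 1.** *Let $F$ have genus $g$, and let $V$ have degree at most $k$. Then*

$$\operatorname{Rel}^V_q(\Sigma_{0,1}F,F)=\operatorname{Rel}^V_q(\Sigma_{1,0}F,F)=0\quad\text{for }3q\le 2g-k.$$

*If $F$ has at least two boundary circles, then also*

$$\operatorname{Rel}^V_q(\Sigma_{1,-1}F,F)=0\quad\text{for }3q\le 2g-k+1.$$

The resulting isomorphisms in absolute homology are stated in Corollary 4.5. Stability for closed surfaces is a separate deduction from the case $V=\mathbb Z$, which we do not repeat; see [B, §3.3].

Stability was discovered by Harer [H1], and extended to twisted coefficients by Ivanov [I] and Cohen–Madsen [CM]. Boldsen reached the slope $2/3$ by building on [H2]. His proof for twisted coefficients requires a second induction, a list of low genus cases, and the stability theorems of [I] and [CM].

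For constant coefficients there are simpler proofs by Randal-Williams [RW] (see also [W]) and by Harr, Vistrup and Wahl [HVW]. The latter is the closest to ours. It passes to a complex of "disordered" arcs and applies Krannich's general stability theorem [K]. It also treats a differently defined class of twisted coefficients, in a smaller range than Theorem 1. All three proofs with slope $2/3$ take as input Harer's connectivity theorem for non-separating arcs, whose proof is a substantial part of the work [W, §4].

Our proof has three steps.

1. We need only a third of Harer's connectivity, and we prove this much directly (Theorem 2.3).
2. The cube obtained by evaluating $V$ on the complements of more than $k$ jointly non-separating arcs is acyclic (Proposition 3.2). This lets us build $V$ into the chain complex of arcs, at a cost of $k/3$ in the range.
3. We pair off the orbits of simplices so that each pair contributes a relative homology group of a smaller surface. One induction on $q$ finishes the proof. It has no exceptional cases, and the range comes from the inequality $2p-1\le 3(p-1)$ for $p\ge2$.

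Several ingredients are borrowed. The surgery in Lemma 2.2 is Hatcher's [Ha]. Lemma 1.1 is a homological form of the usual link argument [HV, §2], and its use to remove separating systems follows [H1] and [W, §4]. Placing the coefficients on the complex is an idea of Putman [P] and Miller–Patzt–Petersen [MPP], and the cubes are a form of the cross-effects of Eilenberg and Mac Lane. The Dehn twist in Lemma 4.3 is Harer's [H2], [B, Prop. 3.2]. Our pairing is suggested by the contraction of the complex of permutations in [B, §2.4], and the count behind the slope also appears in [HVW, Thm. 2.4]. The merging of intervals in Theorem 2.3, Proposition 3.2, and the direct filtration in Theorem 4.4 appear to be new.

We assume only basic homological algebra and the standard facts about arcs listed in §2.1.

## 1. Homology of groups and simplicial complexes

### 1.1 Homology of groups

Chain complexes are non-negatively graded. We write $h(C)$ for the least degree in which $C$ has non-zero homology, with $h(C)=\infty$ if $C$ is acyclic.

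For a complex $C$ of $G$-modules, $H_*(G;C)$ is the homology of the total complex of the bar construction. It vanishes in degrees below $h(C)$, and short exact sequences of complexes give long exact sequences. We use Shapiro's lemma, and the fact that conjugation by $t\in G$, together with the action of $t$ on the coefficients, induces the identity on homology [Br, Ch. III].

Relative homology is the homology of a mapping cone. It vanishes in degree $q$ exactly when the map in question is surjective on $H_q$ and injective on $H_{q-1}$.

### 1.2 Two lemmas on simplicial complexes

Simplicial complexes include the empty simplex. We grade the augmented chain complex $C(X)$ by the **number of vertices** $|\sigma|$, and put $h(X)=h(C(X))$. The Künneth formula gives $h(X*Y)\ge h(X)+h(Y)$ for joins.

Suppose that each simplex $\sigma$ of $X$ has a preferred face $c(\sigma)$, its *core*, such that

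$$c(c(\sigma))=c(\sigma),\qquad c(\tau)\subseteq c(\sigma)\ \text{ for }\tau\subseteq\sigma .$$

For a core $\beta$, the simplices $\tau$ in the link of $\beta$ with $c(\beta\cup\tau)=\beta$ form a complex $L_\beta$.

**Lemma 1.1.** *If $h(X)\ge N$, and $|\beta|-1+h(L_\beta)\ge N$ for every non-empty core $\beta$, then $h(L_\emptyset)\ge N$.*

*Proof.* Filter $C(X)$ by $|c(\sigma)|$. The associated graded complex is the sum of the complexes $C(L_\beta)$, each shifted up by $|\beta|$. Hence $h\big(C(X)/C(L_\emptyset)\big)\ge N+1$, and the long exact sequence gives the result. ∎

Next suppose that $X$ is finite-dimensional, and that we are given subgroups $V_\sigma$ of an abelian group with $V_\sigma\subseteq V_\tau$ for $\tau\subseteq\sigma$. Let $C(X;V)=\bigoplus_\sigma V_\sigma$, graded by $|\sigma|$, with the simplicial differential. For a simplex $\rho$, let $K(\rho)$ be the subcomplex $\bigoplus_{\tau\subseteq\rho}V_\tau$.

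**Lemma 1.2.** *Suppose that for each simplex $\rho$, including the empty one, either $K(\rho)$ is acyclic or $h(\operatorname{Lk}\rho)\ge N$. Then $h(C(X;V))\ge N$.*

*Proof.* Consider the double complex with $s$-th column

$$\bigoplus_{\rho_0\subsetneq\dots\subsetneq\rho_s}K(\rho_0).$$

The horizontal differential is the alternating sum of the maps omitting one $\rho_i$, where omitting $\rho_0$ uses the inclusion $K(\rho_0)\subseteq K(\rho_1)$. Let $D$ be the total complex.

The summand $V_\tau$ occurs once for each chain in the poset of simplices containing $\tau$. This poset has a least element, so it is contractible. Thus the rows are resolutions, and $D$ is quasi-isomorphic to $C(X;V)$.

Now filter $D$ by the subcomplexes on which $|\rho_0|\ge i$. The associated graded complex is the sum over $\rho$ of $K(\rho)\otimes C(\operatorname{sd}\operatorname{Lk}\rho)$, where $\operatorname{sd}$ denotes barycentric subdivision. By the Künneth formula, each summand has $h\ge N$. ∎

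## 2. Arc complexes

### 2.1 Definitions and standard facts

Fix finitely many disjoint *marked intervals* in the boundary of a surface $S$. Write this set of intervals as $P\cup Q$, where $P$ and $Q$ are non-empty and **may overlap**. Each interval is ordered by the orientation of $\partial S$.

We consider properly embedded unoriented arcs joining an interval of $P$ to an interval of $Q$. Isotopies may slide the ends within the intervals. A *system* $\sigma$ is a finite set of isotopy classes with disjoint representatives. Removing a thin open neighbourhood of these representatives leaves a possibly disconnected surface $S_\sigma$. The marked intervals fall into *pieces*, which form sets $P_\sigma$ and $Q_\sigma$. The system is *non-separating* if $S_\sigma$ is connected.

**Definition 2.1.** The simplices of $B(S,P,Q)$ are the non-separating systems. The *rank* of $(S,P,Q)$ is $n=2g+r-1$, where $g$ is the genus of $S$ and $r$ is the number of boundary circles containing a marked interval.

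Cutting along a non-separating arc either joins two marked circles, or splits one and lowers the genus by one. In both cases the rank drops by $1$. Cutting along a separating arc gives two surfaces whose ranks add up to $n$. So if $S_\sigma$ has $d$ components, with all pieces marked, their ranks satisfy

$$n_1+\dots+n_d=n-(|\sigma|-d+1).\tag{1}$$

We use the following standard facts about non-separating arcs; see [FM, §§1.2–1.3] and the proof of [W, Prop. 2.2].

* **(A1)** Finitely many isotopy classes have representatives that are disjoint whenever the classes can be made disjoint. The disjoint representatives of a system $\sigma$ are unique up to ambient isotopy. Two arcs in $S_\sigma$ that are not parallel to arcs of $\sigma$ are isotopic in $S$ only if they are isotopic in $S_\sigma$. In particular, the link of $\sigma$ in $B(S,P,Q)$ is $B(S_\sigma,P_\sigma,Q_\sigma)$.
* **(A2)** If $\sigma$ is non-separating, then $\Gamma(S_\sigma)\to\Gamma(S)$ is an isomorphism onto the stabilizer of $\sigma$.
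* **(A3)** $\Gamma(S)$ acts transitively on the non-separating arcs joining two given intervals.

### 2.2 Connectivity

Let $X(S,P,Q)$ be the larger complex of systems whose arcs are *individually* non-separating. Call $x\in Q$ *free* if either $x\in P$, or the boundary circle containing $x$ contains no interval of $P$.

**Lemma 2.2.** *If $n>0$ and there is a free interval $x$, then $X=X(S,P,Q)$ is contractible.*

*Proof.* There is a non-separating arc $a$ starting in $x$. Indeed, if $x\notin P$, any arc from $x$ to $P$ will do, since it joins different circles. If $x\in P$, the condition $n>0$ provides either a handle or a second marked circle.

We show that every simplicial map $f$ from a finite complex to $X$ is null-homotopic. By (A1) we can represent the image of each vertex by an arc, so that adjacent vertices receive disjoint arcs. We may assume that these arcs cross $a$ transversally, at distinct points. If there are no crossings, then $f$ maps into the star of $a$.

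Otherwise let $y$ be the first crossing along $a$, and let $v$ be the arc through $y$. Form two arcs $v'$ and $v''$ by running from $x$ beside $a$ until just before $y$, and then beside $v$ to one of its two ends. They are disjoint from $v$ and from every arc of the family that is disjoint from $v$. Each crosses $a$ fewer times than $v$ does.

One of them is a vertex of $X$. If $x\notin P$, take the one that ends in $P$. If $x\in P$, both join $P$ to $Q$, and

$$[v]=[v']+[v'']\quad\text{in }H_1(S,\partial S;\mathbb Z/2).$$

An arc is non-separating exactly when its class is non-zero, so $v'$ or $v''$ is non-separating.

Replacing $v$ by this arc changes $f$ to a contiguous, hence homotopic, map with fewer crossings. Repeating this removes all crossings. ∎

**Theorem 2.3.** *If $(S,P,Q)$ has rank $n$, then $h(B(S,P,Q))\ge n/3$.*

*Proof.* We use induction on $n$. There is nothing to prove for $n=0$, so let $n>0$.

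**Case 1: there is a free interval.** We apply Lemma 1.1 to the contractible complex $X(S,P,Q)$. Let $c(\sigma)$ consist of the arcs of $\sigma$ whose two sides lie in different components of $S_\sigma$. This is monotone in $\sigma$. It is idempotent because regluing the other arcs merges no components. Clearly $L_\emptyset=B(S,P,Q)$.

Let $\beta$ be a core with $m\ge1$ arcs. Then $S_\beta$ has $d\ge2$ components, and each contains pieces from both $P$ and $Q$. A system lies in $L_\beta$ exactly when it disconnects none of these components. So $L_\beta$ is the join of their complexes $B$.

Since the arcs of $\beta$ are individually non-separating, $\sum n_i<n$, and induction applies. By (1), $\sum n_i\ge n-(m-1)$. Therefore

$$m-1+h(L_\beta)\ \ge\ m-1+\frac{n-(m-1)}3\ \ge\ \frac n3 .$$

**Case 2: there is no free interval.** Then $P\cap Q=\emptyset$, and on some circle an interval $x'\in P$ is directly followed by an interval $x''\in Q$. Merge $x'$, $x''$ and the gap between them into one interval $x$, belonging to both $P$ and $Q$. The rank is unchanged and $x$ is free. By Case 1, the complex $Y$ of non-separating systems for the new marking has $h(Y)\ge n/3$.

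Orient each arc of $Y$ from its *tail* in $P$ to its *head* in $Q$. If both ends lie in $x$, take the earlier one as the tail. Then $B(S,P,Q)$ is the subcomplex of $Y$ of systems in which all tails in $x$ precede all heads in $x$.

Let $c(\sigma)$ consist of the arcs that have either a head in $x$ preceding some tail of $\sigma$ in $x$, or a tail in $x$ following some head of $\sigma$ in $x$. This is monotone and idempotent, and $L_\emptyset=B(S,P,Q)$.

Let $\beta$ be a core with $m\ge1$ arcs. In $x$, its first head precedes its last tail. Define a marking $(P',Q')$ of $S_\beta$ as follows:

* the pieces of $x$ before the first head belong to $P'$ only;
* the pieces of $x$ after the last tail belong to $Q'$ only;
* the pieces of $x$ in between are left unmarked;
* the pieces of all other intervals keep their type.

The definition of $c$ gives $L_\beta=B(S_\beta,P',Q')$.

At most $2m-2$ ends of $\beta$ lie in the closed segment from the first head to the last tail, because the opposite ends of these two arcs lie outside it. So at most $2m-3$ pieces are unmarked. Unmarking a piece lowers the rank by at most one. By (1), the rank $n'$ of $(S_\beta,P',Q')$ therefore satisfies

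$$n\ >\ n'\ \ge\ n-m-(2m-3)\ =\ n-3(m-1).$$

By induction, $m-1+h(L_\beta)\ge n/3$, and Lemma 1.1 applies. ∎

## 3. Twisted coefficients

### 3.1 Coefficient systems

An object of the category $\mathfrak C$ is a surface with a parametrized *base interval* $J$ in its boundary. A morphism is an isotopy class of orientation-preserving embeddings that respect $J$. In [B, §4.1] there is a base point instead, and an embedding comes with an arc joining the base points. Thickening that arc gives our description. As usual, adding a collar counts as an isomorphism.

The functors $\Sigma_{0,1}$ and $\Sigma_{1,0}$ take the boundary connected sum, next to $J$, with an annulus and with a one-holed torus. Equivalently, $\Sigma_{0,1}$ punches a hole near $J$, while $\Sigma_{1,0}$ punches two holes there and joins them by a tube. The operation $\Sigma_{1,-1}$ attaches its pair of pants to the circle containing $J$ and to one other circle.

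Let $a$ be a non-separating arc in $S$ that misses $J$ and starts on the circle containing $J$. Up to isomorphism, the inclusion $S_a\to S$ is $\Sigma_{0,1}$ if $a$ ends on another circle, and $\Sigma_{1,-1}$ if it ends on the same circle. All instances of these two morphisms arise in this way.

**Definition 3.1.** A *coefficient system* is a functor $V$ from $\mathfrak C$ to abelian groups. It has degree $\le0$ if it is constant. For $k\ge1$, it has degree $\le k$ if the maps $V(F)\to V(\Sigma F)$ are injective for all three operations $\Sigma$, and the cokernels $\Delta_{0,1}V$ and $\Delta_{1,0}V$ belonging to $\Sigma_{0,1}$ and $\Sigma_{1,0}$ have degree $\le k-1$.

In [B, §4.2] the injections are also required to split, and the groups to be without infinite division. We need neither condition.

### 3.2 Cubes of arcs

Let $T$ be an object of $\mathfrak C$. Let $\rho$ be a set of disjoint properly embedded arcs in $T$ that miss $J$, with $T_\rho$ connected. The groups $V(T_\tau)$ for $\tau\subseteq\rho$ form a commutative cube. Denote its total complex by

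$$K(T,\rho)=\bigoplus_{\tau\subseteq\rho}V(T_\tau),$$

graded by $|\tau|$.

**Proposition 3.2.** *If $V$ has degree $\le k$ and $|\rho|>k$, then $K(T,\rho)$ is acyclic.*

*Proof.* We use induction on $k$. For $k=0$ all maps in the cube are isomorphisms, so let $k\ge1$.

The complex $K(T,\rho\cup a)$ is the mapping cone of $K(T_a,\rho)\to K(T,\rho)$, and $T$ is obtained from $T_a$ by attaching a band. So it suffices to show that, for $|\rho|\ge k$, attaching a band away from $J$ and $\rho$ induces a quasi-isomorphism on $K(-,\rho)$.

All embeddings, isotopies and attachments below leave $J$ and a neighbourhood of $\rho$ untouched. Call an embedding *neutral* if it induces a quasi-isomorphism on $K(-,\rho)$. If two of $f$, $f'$ and $f'f$ are neutral, so is the third.

(a) *$\Sigma_{0,1}$ and $\Sigma_{1,0}$ are neutral.* They induce injective chain maps. The cokernels are the complexes $K(T,\rho)$ formed with $\Delta_{0,1}V$ and $\Delta_{1,0}V$, which are acyclic by induction.

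(b) *Filling a hole with a disc is neutral.* The complement of $\rho$ is connected, so a diffeomorphism moves the hole to the standard position near $J$. There, filling it is left inverse to $\Sigma_{0,1}$.

(c) *Joining two holes by a tube is neutral.* Move both holes to the standard position near $J$, and let $\bar T$ be $T$ with both filled. Then $\Sigma_{1,0}$ factors as $\bar T\to T\to T\cup\text{tube}$. The first map is right inverse to filling the holes, so it is neutral by (b). Now use (a).

(d) *Attaching an annulus $A=[0,1]\times S^1$ along $\{0,1\}\times I$, for an interval $I\subset S^1$, is neutral.* Let $A'$ be $A$ with its middle third removed. The surface $T\cup A'$ has two new holes, and filling them gives back $T$ up to isotopy. So $T\to T\cup A'$ is neutral by (b), and $T\cup A'\to T\cup A$ is neutral by (c).

Finally, let $f_0$ attach a band $[0,1]\times I$. The rest of the annulus $A$ is another band. So $f_0$ can be followed by a band attachment $f_1$ such that $f_1f_0$ is neutral. For the same reason, $f_1$ can be followed by $f_2$ such that $f_2f_1$ is neutral. Thus $f_1$ is both surjective and injective on homology, and it follows that $f_0$ is neutral. ∎

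## 4. The stability theorem

Fix a coefficient system $V$ of degree $\le k$. In this section $S$ is an object of $\mathfrak C$ with two further boundary intervals $b_0$ and $b_1$, where $b_0$ directly follows $J$. We put

$$\Gamma=\Gamma(S),\qquad B(S)=B(S,\{b_0\},\{b_1\}),\qquad n(S)=2g(S)+\nu-1,$$

where $\nu\in\{1,2\}$ is the number of circles meeting $b_0\cup b_1$.

If $n(S)>0$, then $B(S)$ has a vertex $a$, which is unique up to $\Gamma$ by (A3). We set

$$R_q(S)=H_q\big(\Gamma(S),\Gamma(S_a);V(S),V(S_a)\big).$$

For a simplex $\sigma$ of $B(S)$, we regard $S_\sigma$ as a surface of the same kind by keeping only the **first** pieces of $b_0$ and $b_1$. This defines $B(S_\sigma)$, $n(S_\sigma)$ and $R_q(S_\sigma)$.

### 4.1 The chain complex of arcs

Order the arcs of each simplex along $b_0$. If we cut them from last to first, each cut starts on the circle containing $J$. So $S_\sigma\to S$ is a composite of morphisms $\Sigma_{0,1}$ and $\Sigma_{1,-1}$, and $V(S_\sigma)\to V(S)$ is injective.

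Its image $V_\sigma$ depends only on the isotopy class of $\sigma$, and $\gamma V_\sigma=V_{\gamma\sigma}$ for $\gamma\in\Gamma$. Hence $C=C(B(S);V)$ is a complex of $\Gamma$-modules. Its differential is $\sum_i(-1)^{i-1}\partial_i$, where $\partial_i$ omits the $i$-th arc.

**Proposition 4.1.** *$H_q(\Gamma;C)=0$ for $3q+k<n(S)$.*

*Proof.* If $|\rho|>k$, then $K(\rho)$ is acyclic by Proposition 3.2. If $|\rho|\le k$, the link of $\rho$ is the complex of non-separating systems in $S_\rho$ with *all* pieces marked. This marking has rank $n(S)-|\rho|$, so Theorem 2.3 gives $h(\operatorname{Lk}\rho)\ge(n(S)-k)/3$. By Lemma 1.2, $h(C)\ge (n(S)-k)/3$. ∎

**Lemma 4.2.** *If $|\sigma|=p\ge1$, then $n(S_\sigma)\ge n(S)-(2p-1)$.*

*Proof.* Cut one arc at a time, keeping track of the number $\nu$ of circles containing the initial points of $b_0$ and $b_1$. A cut that joins two circles preserves $g$ and lowers $\nu$ by at most one. A cut that splits a circle lowers $g$ by one and does not lower $\nu$. So each cut lowers $2g+\nu$ by at most $2$.

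The first cut lowers it by only $1$. Indeed, if that cut splits a circle, it puts the two initial points on different circles, so $\nu$ rises from $1$ to $2$. ∎

**Lemma 4.3.** *Let $\tau=(a_1,\dots,a_{p+1})$ be a simplex in which $a_{i+1}$ directly follows $a_i$ along both $b_0$ and $b_1$. Then $\partial_i\tau$ and $\partial_{i+1}\tau$ lie in the same orbit. If $M$ is the sum of the $V_\sigma$ over this orbit, then $\partial_i$ and $\partial_{i+1}$ induce the same map*

$$H_*(\Gamma(S_\tau);V_\tau)\to H_*(\Gamma;M).$$

*Proof.* The two arcs, together with the segments $e_0\subset b_0$ and $e_1\subset b_1$ between their ends, form a closed curve. A thin neighbourhood of this curve is an annulus $A$ that misses the other arcs.

The segments $e_0$ and $e_1$ lie on different circles of $\partial A$. Otherwise the disjoint arcs $a_i$ and $a_{i+1}$ would have interleaved ends on one boundary circle of a planar surface. Hence some power $t$ of the Dehn twist in $A$ carries $a_i$ to $a_{i+1}$, up to isotopy. It fixes the other arcs, so $t\,\partial_{i+1}\tau=\partial_i\tau$.

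The surface $S_\tau$ can be shrunk off $A$. So $t$ commutes with $\Gamma(S_\tau)$ and fixes $V_\tau$ pointwise. Thus $\partial_i=t\,\partial_{i+1}$ as maps $V_\tau\to M$, and the claim follows because conjugation by $t$ acts trivially on $H_*(\Gamma;M)$. ∎

### 4.2 The main theorem

**Theorem 4.4.** *If $q\ge0$ and $3q+k<n(S)$, then $R_q(S)=0$.*

*Proof.* We use induction on $q$, for all $S$ at once.

**The filtration.** List the arcs of a simplex $\sigma$ in their order along $b_0$, and again in their order along $b_1$. Let $\ell=\ell(\sigma)$ be the length of the longest common initial segment of the two lists. Call $\sigma$ *even* or *odd* according to the parity of $\ell$.

Omitting one of the first $\ell$ arcs lowers $\ell$ by one and preserves $|\sigma|-\ell$. Omitting any other arc lowers $|\sigma|-\ell$. Therefore the lexicographically ordered pairs

$$\big(|\sigma|-\ell,\ \lfloor \ell/2\rfloor\big)$$

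define a finite filtration of $C$ by subcomplexes of $\Gamma$-modules. In the associated graded complex, the differential is zero on even simplices and is $\partial_1-\partial_2+\dots+\partial_\ell$ on odd ones.

**The graded pieces.** The odd simplices are exactly those of the form $\hat\sigma=a\cup\sigma$, where $\sigma$ is even and $a$ is a vertex of $B(S_\sigma)$. For a given $\sigma$, such an $a$ exists when $n(S_\sigma)>0$, and it is unique up to $\Gamma(S_\sigma)$ by (A3). By Lemma 4.3, the faces $\partial_1\hat\sigma,\dots,\partial_{\ell(\hat\sigma)}\hat\sigma$ all lie in the orbit of $\sigma$.

So the associated graded complex is a direct sum of complexes $E_\sigma$, one for each orbit of even simplices. The complex $E_\sigma$ lies in degrees $p$ and $p+1$, where $p=|\sigma|$. When $n(S_\sigma)>0$, (A2) identifies it with

$$\operatorname{Ind}_{\Gamma(S_{\hat\sigma})}^{\Gamma}V_{\hat\sigma}\longrightarrow\operatorname{Ind}_{\Gamma(S_\sigma)}^{\Gamma}V_\sigma .$$

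The differential is an alternating sum of an odd number of face maps, and these all agree on group homology by Lemma 4.3. By Shapiro's lemma it therefore induces the stabilization map

$$H_*(\Gamma(S_{\hat\sigma});V(S_{\hat\sigma}))\to H_*(\Gamma(S_\sigma);V(S_\sigma)).$$

Consequently, when $n(S_\sigma)>0$,

$$H_{p+i}(\Gamma;E_\sigma)=0\iff R_i(S_\sigma)=0.\tag{2}$$

**The induction step.** The lowest term of the filtration is $E_\emptyset$, so there is an exact sequence

$$H_{q+1}(\Gamma;C/E_\emptyset)\to H_q(\Gamma;E_\emptyset)\to H_q(\Gamma;C).$$

The last group vanishes by Proposition 4.1. By (2) for $\sigma=\emptyset$, it remains to show that $H_{q+1}(\Gamma;E_\sigma)=0$ for every non-empty even $\sigma$.

A single arc is odd, so $p=|\sigma|\ge2$. Put $i=q+1-p$, which is less than $q$. If $i<0$, the group vanishes for degree reasons; this covers the start of the induction. Otherwise Lemma 4.2 gives

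$$0\ \le\ 3i+k\ <\ n(S)-3(p-1)\ \le\ n(S)-(2p-1)\ \le\ n(S_\sigma).$$

Hence $R_i(S_\sigma)=0$ by induction, and (2) finishes the proof. ∎

*Proof of Theorem 1.* For $S=\Sigma_{0,1}F$, place $b_1$ on the new circle. Then $n(S)=2g+1$ and $R_q(S)=\operatorname{Rel}_q^V(\Sigma_{0,1}F,F)$. This group vanishes for $3q\le 2g-k$ by Theorem 4.4.

For $S=\Sigma_{1,-1}F$, place $b_1$ on the same circle as $b_0$. Then $n(S)=2g+2$ and $R_q(S)=\operatorname{Rel}_q^V(\Sigma_{1,-1}F,F)$. This group vanishes for $3q\le 2g-k+1$.

The statement for $\Sigma_{1,0}$ follows from the exact sequence of the triple $F\subset\Sigma_{0,1}F\subset\Sigma_{1,0}F$. ∎

**Corollary 4.5.** *Let $F$ have genus $g$, and let $V$ have degree at most $k$. The map $H_q(\Gamma(F);V(F))\to H_q(\Gamma(\Sigma F);V(\Sigma F))$ is*

1. *an isomorphism for $2g\ge3q+k$, if $\Sigma=\Sigma_{0,1}$;*
2. *surjective for $2g\ge3q+k-1$ and an isomorphism for $2g\ge3q+k+2$, if $\Sigma=\Sigma_{1,-1}$;*
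3. *surjective for $2g\ge3q+k$ and an isomorphism for $2g\ge3q+k+2$, if $\Sigma=\Sigma_{1,0}$.*

*Proof.* The map induced by $\Sigma_{0,1}$ is always injective, since filling the new hole gives a left inverse. Statements 1 and 2 now follow from Theorem 1 and the long exact sequence. Statement 3 follows by composing them. ∎
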